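\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Lcal}{{\mathcal{L}}}
\newcommand{\Rcal}{{\mathcal{R}}}
\newcommand{\id}{\mathord{\mathrm{id}}}
\DeclareMathOperator{\mpl}{mpl}
\DeclareMathOperator{\Ret}{Ret}

\begin{document}

\title[Structure groups with lri or Raut]{Structure groups with condition
lri or Raut: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Yang--Baxter equation, structure group, left brace,
multipermutation level}


\begin{abstract}
We consider the symmetric group $G=G(X,r)$ of a nontrivial involutive
non-degenerate solution $(X,r)$ of the Yang--Baxter equation. A theorem of
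Ced\'o, Gateva-Ivanova and Smoktunowicz gives three conditions equivalent to
\textbf{lri} on $G$, one of them being that $G$ has multipermutation level
$2$. We give a short proof of the whole theorem, for $X$ of any cardinality.
It rests on computing the right action on the elements $2x$ and $2x+y$,
$x,y\in X$, in two ways. We also obtain a stronger statement: condition
\textbf{Raut} on $G$ already implies \textbf{lri}, with no further assumption
on $(X,r)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

Let $X$ be a non-empty set and let $r\colon X\times X\to X\times X$ be a map.
We write
\[
r(x,y)=({}^xy,\,x^y)=(\Lcal_x(y),\,\Rcal_y(x)).
\]

\begin{convention}
We call $(X,r)$ \emph{a solution} if $r^2=\id$, all maps $\Lcal_x$, $\Rcal_x$
are bijective, and $r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}$ on $X^3$. The set
$X$ may be infinite.
\end{convention}

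A solution is \emph{trivial} if $r(x,y)=(y,x)$ for all $x,y\in X$. Since
$r^2=\id$ gives $x^y=\Lcal_{({}^xy)}^{-1}(x)$, this is the same as
$\Lcal_x=\id_X$ for all $x\in X$.

Let $[x]$ be the set of all $y\in X$ with $\Lcal_y=\Lcal_x$. These classes form
a solution $\Ret(X,r)$, \emph{the retraction}, with left action
${}^{[x]}[z]=[{}^xz]$, see \cite{ESS}. \emph{The multipermutation level}
$\mpl(X,r)$ is the least $m\geq 0$, if there is one, for which $\Ret^m(X,r)$ has
one element. Thus
\begin{align}
\mpl(X,r)\leq 1 &\iff \Lcal_x=\Lcal_y,\quad\forall\, x,y\in X,
\label{level1}\\
\mpl(X,r)\leq 2 &\iff \Lcal_{({}^xz)}=\Lcal_{({}^yz)},\quad
\forall\, x,y,z\in X,
\label{level2}
\end{align}
where \eqref{level2} is \eqref{level1} written out for $\Ret(X,r)$.

\emph{A left brace} $(G,+,\cdot)$, see \cite{Ru07,CJO14}, consists of an abelian
group $(G,+)$ and a group $(G,\cdot)$ on the same set, subject to
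$a(b+c)+a=ab+ac$. The two groups have the same neutral element, $0=1$. For
$a,b\in G$ put $\Lcal_a(b)={}^ab=ab-a$. Then each $\Lcal_a$ is an automorphism of
$(G,+)$, and
\begin{equation}\label{leftaction}
ab=a+{}^ab,\qquad \Lcal_{ab}=\Lcal_a\Lcal_b,\qquad\forall\, a,b\in G.
\end{equation}
The right action is defined by
\begin{equation}\label{rightaction}
\Rcal_c(a)=a^c=\Lcal_{({}^ac)}^{-1}(a),\qquad a,c\in G.
\end{equation}
With $r_G(a,b)=({}^ab,a^b)$ the pair $(G,r_G)$ is a solution. The pairs obtained
in this way are exactly the \emph{symmetric groups} of Takeuchi \cite{Takeuchi},
see \cite[Theorem~3.6]{GI}. They satisfy ${}^a(bc)=({}^ab)({}^{(a^b)}c)$, so
$\Lcal_a$ is an automorphism of $(G,\cdot)$ precisely when
$\Lcal_{(a^b)}=\Lcal_a$ for all $b\in G$.

\emph{The structure group} of a solution $(X,r)$ is
\[
G(X,r)=\langle X\mid xy=({}^xy)(x^y),\ x,y\in X\rangle .
\]
Its brace and its symmetric group come from the following standard result of
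Etingof, Schedler and Soloviev. See also \cite{LYZ}, and \cite[Section~1]{BCV}
for the wording in terms of braces.

\begin{fact}[\cite{ESS}]\label{structure}
Let $(X,r)$ be a solution and $G=G(X,r)$. Then $X$ embeds in $G$, and $G$ is the
multiplicative group of a left brace such that $(G,+)$ is free abelian with
basis $X$ and $r_G$ restricts to $r$ on $X\times X$.
\end{fact}

\begin{remark}\label{basic}
Let $G=G(X,r)$. The set $X$ generates both $(G,\cdot)$ and $(G,+)$, which has
two immediate consequences.
\begin{enumerate}
\item[(i)] Every $\Lcal_a$, $a\in G$, permutes $X$ and is determined by its
restriction to $X$. By \eqref{rightaction}, $x^c\in X$ and $0^c=0$ for all
$x\in X$, $c\in G$.
\item[(ii)] $(X,r)$ is trivial if and only if $\Lcal_a=\id_G$ for all $a\in G$,
that is, if and only if $(G,r_G)$ is trivial. By \eqref{level1} and
$\Lcal_1=\id_G$, this is also equivalent to $\mpl(G,r_G)\leq 1$.
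\end{enumerate}
\end{remark}

\begin{definition}[\cite{GIM08,GI}]
A solution satisfies \textbf{lri} if $\Rcal_x=\Lcal_x^{-1}$ for each of its
elements $x$. A left brace $G$ satisfies \textbf{Raut} if every $\Rcal_c$ is
additive:
\[
(a+b)^c=a^c+b^c,\qquad\forall\, a,b,c\in G.
\]
\end{definition}

\section{Conditions \textbf{lri} and \textbf{Raut} on the symmetric group
$G(X,r)$}

Gateva-Ivanova showed in \cite[Theorem~8.2]{GI} that a nontrivial square-free
solution has level $2$ exactly when its structure group satisfies \textbf{lri}.
Ced\'o, Gateva-Ivanova and Smoktunowicz treated arbitrary solutions in
\cite[Theorem~3.1]{CGS}. Their result is the theorem below without
condition~(5). That condition, which we have not found in the literature, shows
that the assumption \textbf{lri} in (4) is redundant. The proof uses only the
material of Section~1.

\begin{theorem}\label{main}
Let $(X,r)$ be a solution, finite or infinite, and let $G=G(X,r)$. Then
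conditions {\rm(1)--(5)} are equivalent.
\begin{enumerate}
\item $(G,r_G)$ is nontrivial and satisfies \textbf{lri}.
\item $\mpl(G,r_G)=2$.
\item The left action of $G$ on itself is a nontrivial action by automorphisms:
$\Lcal_{(a^b)}=\Lcal_a$ for all $a,b\in G$, and $\Lcal_a\neq\id_G$ for some
$a\in G$.
\item $(X,r)$ is nontrivial and satisfies \textbf{lri}, and $(G,+,\cdot)$
satisfies \textbf{Raut}.
\item $(X,r)$ is nontrivial, and $(G,+,\cdot)$ satisfies \textbf{Raut}.
\end{enumerate}
When they hold, $\mpl(X,r)\leq 2$.
\end{theorem}

\begin{proof}
By Remark~\ref{basic}(ii) all five conditions fail if $(X,r)$ is trivial. So
assume it is not; then all the nontriviality requirements are met, and (2) means
$\mpl(G,r_G)\leq 2$. We show that each condition is equivalent to
\begin{equation}\label{red}
\Lcal_{({}^gc)}=\Lcal_c,\qquad\forall\, g,c\in G.
\end{equation}

(5) $\Longrightarrow$ \eqref{red}. Fix $x\in X$. Let $a=2x+y$, where
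$y\in X\cup\{0\}$, let $c\in G$, and put $\pi=\Lcal_{({}^ac)}^{-1}$. Computing
$a^c$ by \textbf{Raut} and by \eqref{rightaction}, we get
\[
2(x^c)+y^c=a^c=2\pi(x)+\pi(y).
\]
By Remark~\ref{basic}(i), $x^c,\pi(x)\in X$ and $y^c,\pi(y)\in X\cup\{0\}$. So
the only element of the basis $X$ with coefficient at least $2$ is $x^c$ on the
left, and $\pi(x)$ on the right. Hence
\begin{equation}\label{key}
x^c=\Lcal_{({}^ac)}^{-1}(x),\qquad\forall\, c\in G.
\end{equation}
Now let $u=2x$ and $z\in X$. Since ${}^uz\in X$, we may use \eqref{key} both for
$a=u$ and for $a=uz=2x+{}^uz$. This gives
\[
x^{({}^zc)}=\Lcal_{({}^u({}^zc))}^{-1}(x)=\Lcal_{({}^{uz}c)}^{-1}(x)=x^c,
\qquad\forall\, c\in G.
\]
As $X$ generates $(G,\cdot)$, the function $c\mapsto x^c$ is constant on the
orbits of the left action of $G$. Taking $d=\Lcal_x^{-1}(c)$, which lies in the
orbit of $c$, we obtain from \eqref{rightaction} that
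$\Lcal_c^{-1}(x)=x^d=x^c$. Thus, for each $x\in X$, the element
$\Lcal_c^{-1}(x)$ depends only on the orbit of $c$. By Remark~\ref{basic}(i) so
does the map $\Lcal_c$, which is \eqref{red}.

\eqref{red} $\Longrightarrow$ (1). By \eqref{rightaction},
$\Rcal_c(a)=\Lcal_{({}^ac)}^{-1}(a)=\Lcal_c^{-1}(a)$ for all $a,c\in G$.

(1) $\Longrightarrow$ (4) $\Longrightarrow$ (5). Condition \textbf{lri} passes
from $G$ to $X$ by restriction, and the maps $\Rcal_c=\Lcal_c^{-1}$ are
additive. This gives (4), and (5) is part of (4).

\eqref{red} $\Longleftrightarrow$ (3). By \eqref{rightaction}, $a^b={}^ga$ with
$g=({}^ab)^{-1}$. For fixed $a$, the element $g$ runs over all of $G$ as $b$
does.

\eqref{red} $\Longleftrightarrow$ (2). By \eqref{level2}, $\mpl(G,r_G)\leq 2$
says that $\Lcal_{({}^gc)}$ is independent of $g$, that is, equal to its value
$\Lcal_c$ at $g=1$.

Finally, \eqref{red} gives $\Lcal_{({}^xz)}=\Lcal_z=\Lcal_{({}^yz)}$ for all
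$x,y,z\in X$, so $\mpl(X,r)\leq 2$ by \eqref{level2}.
\end{proof}

\begin{remark}
The new step is (5) $\Longrightarrow$ \eqref{red}. The remaining implications,
reproved above, are due to Gateva-Ivanova, see \cite[Sections~5 and~7]{GI}.
Identity \eqref{red} is also known as \emph{$2$-reductivity}, see \cite{JP} and
the references there.

The idea of comparing coefficients in the free abelian group $(G,+)$ is taken
from the proof in \cite{CGS}. There it is applied to $xy^{-1}$, a difference of
two basis elements. That proof first derives ${}^a(b^{-1})=({}^ab)^{-1}$ from
the cyclic conditions of \cite{GIM08}, and treats separately the case in which
the two basis elements cancel. It arrives at an identity on generators, which is
then extended to $G$ by successive inductions on the length of words. The
equivalence of (1) and (4) is quoted from \cite[Corollary~7.11]{GI}.

In $2x+y$ nothing can cancel, and $x$ is recognised by its coefficient even when
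$y=x$. For this reason our argument needs neither \textbf{lri} nor the cyclic
conditions, and one computation proves both (1) $\Longrightarrow$ (2) and
(4) $\Longrightarrow$ (1). Moreover, $c$ is an arbitrary element of $G$ from the
outset, so the passage from $X$ to $G$ uses only that a function invariant under
the generators of a group is invariant under the group, and that an additive map
is determined by its values on a basis.
\end{remark}

\begin{remark}
The implication (5) $\Longrightarrow$ (1) does not carry over to general left
braces: a finite two-sided brace with \textbf{Raut} and without \textbf{lri} is
given in \cite[Theorem~6.1]{CGS}. By Theorem~\ref{main}, no structure group
$G(X,r)$ separates the two conditions.
\end{remark}

\end{document}
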